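\documentclass[1p]{elsarticle}

\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A sharp existence criterion for monotone waves of non-local Mackey--Glass type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a necessary and sufficient condition for the existence of monotone wavefronts in non-monotone, non-local and delayed monostable equations of the Mackey--Glass type. Under the hypotheses of the existence theorem of Trofimchuk, Pinto and Trofimchuk \cite{TPT}, such a front exists if and only if the characteristic function at $0$ has a positive zero and the characteristic function at the positive equilibrium has a negative zero. Hence the additional positive zero required in \cite{TPT} is not needed. We also weaken the slope condition of \cite{TPT}, so that every unimodal birth function lying below its tangents at the equilibria is covered, and we prove that the constant in the new condition is optimal. Finally, we show that the uniqueness theorem of \cite{TPT} does not extend to the full domain of existence: arbitrarily many monotone fronts can have the same speed.
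\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

\paragraph{Introduction} This paper is concerned with the set of speeds $c$ for which the equation
\begin{equation}\label{pde}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+\int_\R g(u(t-h,x-s))K(ds),\qquad h\ge 0,
\end{equation}
has a {\it monotone wavefront}. By this we mean a solution $u=\phi(x+ct)$ whose profile $\phi\in C^2(\R)$ is non-decreasing and joins the equilibria $\phi(-\infty)=0$ and $\phi(+\infty)=\kappa>0$. Equation (\ref{pde}) describes the adult part of a population whose juveniles disperse \cite{SWZ}. The Dirac measure $K=\delta_0$ gives the local model
\begin{equation}\label{loc}
u_t(t,x)=u_{xx}(t,x)-u(t,x)+g(u(t-h,x)).
\end{equation}
We are interested in birth functions with $g'(\kappa)<0$, for which the usual comparison principle is not available.

A well-known heuristic rule, suggested by the computations in \cite{ABBG} and discussed in \cite{HKNT}, says that a monotone front exists exactly when the linearized profile equation has a positive eigenvalue at $0$ and a negative eigenvalue at $\kappa$. Fang and Zhao \cite{FZ} proved this rule for the non-local KPP--Fisher equation. Gomez and Trofimchuk \cite{GT} proved it for (\ref{loc}) when $g$ is smooth, unimodal and lies below its tangents at $0$ and $\kappa$. Without these two sub-tangency conditions the rule can fail, because of pushed fronts \cite{HR} and of fronts which are neither monotone nor oscillating \cite{Ch,IGT}.

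For the non-local equation (\ref{pde}), the strongest result known to us is due to Trofimchuk, Pinto and Trofimchuk \cite{TPT}. They transform the profile equation into an order-preserving convolution equation by means of a fundamental solution of constant sign. This construction requires a third real eigenvalue, namely a {\it positive} one at $\kappa$. It always exists for (\ref{loc}), but is often absent for (\ref{pde}), even if $K$ is the heat kernel. In \cite{TPT}, some arguments are offered in favour of this requirement, and the question of its necessity is left open. Moreover, the necessity of the negative eigenvalue at $\kappa$ is available there only for compactly supported kernels \cite{TAT}. The later works \cite{HKNT,FL} treat monotone fronts for equations of the Kolmogorov type, where the non-local term has a different structure.

Below we settle both questions. It turns out that the positive eigenvalue at $\kappa$ has no bearing on the existence of monotone fronts, while it does matter for their uniqueness.

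\paragraph{Main assumptions} Only the values of $g$ on $[0,\kappa]$ are relevant, so the derivatives at the equilibria are understood as one-sided.

\vspace{2mm}
\noindent {\bf(K)} $K$ is a Borel probability measure and $\hat K(z):=\int_\R e^{-zs}K(ds)<\infty$ for all $z\in\R$.

\vspace{2mm}
\noindent {\bf(M$_0$)} $g\in C[0,\kappa]$, $g(0)=0$, $g(\kappa)=\kappa$, and $g(s)>s$ on $(0,\kappa)$.

\vspace{2mm}
\noindent {\bf(M)} In addition to {\bf(M$_0$)}, there exist finite derivatives $g'(0)>1$ and $g'(\kappa)<0$.

\vspace{2mm}
\noindent {\bf(W$_\xi$)} For the given number $\xi>0$,
$$
g_1(s):=\frac{g(s)+\xi s}{1+\xi}\le g(u)\quad\mbox{whenever}\quad 0\le s\le u\le\kappa .
$$
Geometrically, {\bf(W$_\xi$)} says that the graph of $g$ over $[0,u]$ lies below the line of slope $-\xi$ through the point $(g(u),g(u))$. For $u=\kappa$ it reads
\begin{equation}\label{sub}
g(s)\le\kappa+\xi(\kappa-s),\qquad s\in[0,\kappa].
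\end{equation}
When $\xi=|g'(\kappa)|$, this is the sub-tangency of $g$ at $\kappa$.

\begin{example}\label{ex1}\rm Under {\bf(M$_0$)} we have $g_1\le g$. Therefore {\bf(W$_\xi$)} holds in each of the following cases.

(a) The function $g(s)+\xi s$ is non-decreasing. Indeed, then $g_1(s)\le g_1(u)\le g(u)$. For $\xi=|g'(\kappa)|$ this is the hypothesis {\bf(ST)} of \cite{TPT}.

(b) The function $g$ is unimodal (first non-decreasing, then non-increasing) and satisfies (\ref{sub}). Indeed, then $\min\{g,\kappa\}$ is non-decreasing and $g_1\le\min\{g,\kappa\}$. For $\xi=|g'(\kappa)|$ this is the situation of \cite{GT}, with no smoothness required.
\end{example}

\paragraph{Main results: existence} Let $k$ be the measure $K$ shifted by $ch$, so that $k*v(t)=\int_\R v(t-ch-s)K(ds)$ and $\hat k(z)=e^{-chz}\hat K(z)$. The profile equation is
\begin{equation}\label{prof}
\phi''-c\phi'-\phi+k*g(\phi)=0 .
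\end{equation}
Set
$$
\chi(z,a)=z^2-cz-1+a\hat k(z),\qquad \chi_0=\chi(\cdot,g'(0)),\qquad \chi_\kappa=\chi(\cdot,g'(\kappa)),
$$
$$
\mathcal D=\{(h,c)\in\R_+\times\R:\ \chi_0\ \mbox{has a positive zero and}\ \chi_\kappa\ \mbox{has a negative zero}\}.
$$
Let $\mathcal D_{\mathfrak L}$ be the subset of $\mathcal D$ where $\chi_\kappa$ has both a simple negative and a simple positive zero. The existence theorem of \cite{TPT} provides a monotone front for $(h,c)\in\overline{\mathcal D}_{\mathfrak L}$, assuming {\bf(M)}, {\bf(K)}, {\bf(ST)} and $g(s)\le g'(0)s$. Our main result is the following criterion.

\begin{thm}\label{T1} Assume {\bf(M)}, {\bf(K)}, {\bf(W$_\xi$)} with $\xi=|g'(\kappa)|$, and $g(s)\le g'(0)s$ on $[0,\kappa]$. Then equation (\ref{pde}) has a monotone wavefront of speed $c$ if and only if $(h,c)\in\mathcal D$. The `only if' part holds under {\bf(M)} and {\bf(K)} alone.
\end{thm}

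The zeros are allowed to be multiple. The necessity of the condition on $\chi_0$ is known, cf. \cite{GPT}. The `if' part is a special case of the next theorem, which requires neither differentiability nor sub-tangency.

\begin{thm}\label{T2} Assume {\bf(M$_0$)}, {\bf(K)} and {\bf(W$_\xi$)} for some $\xi>0$ such that $\chi(\cdot,-\xi)$ has a negative zero. Suppose also that one of the following conditions holds:
\begin{itemize}
\item[\rm(i)] $g(s)\le qs$ on $[0,\kappa]$, and $\chi(\cdot,q)$ has a positive zero;
\item[\rm(ii)] $g\le G$ on $[0,\kappa]$ for a continuous non-decreasing $G:\R_+\to\R_+$ with $G(\kappa)>\kappa$, and equation (\ref{prof}) with $G$ in place of $g$ has a bounded, positive, non-decreasing solution vanishing at $-\infty$.
\end{itemize}
Then (\ref{pde}) has a monotone wavefront of speed $c$. The profile of every such front satisfies $\phi'>0$ on $\R$.
\end{thm}

\begin{corollary}\label{C1} Let $h=0$.

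{\rm(a)} Under the assumptions of Theorem \ref{T1}, a monotone front exists if and only if $c\ge\max\{c_0,c_\kappa\}$, where
$$
c_0=\min_{z>0}\frac{z^2-1+g'(0)\hat K(z)}{z},\qquad
c_\kappa=\inf_{z>0}\frac{1-z^2+|g'(\kappa)|\hat K(-z)}{z}\ge-\infty .
$$

{\rm(b)} For the Nicholson function $g(s)=pse^{-s}$ with any $p>e$, and any even $K$ satisfying {\bf(K)}, a monotone front exists if and only if $c\ge c_0$.
\end{corollary}

\begin{example}\rm The set $\mathcal D$ can be much larger than $\overline{\mathcal D}_{\mathfrak L}$. Take the heat kernel, $\hat K(z)=e^{dz^2}$, and put $\xi=|g'(\kappa)|$. Here $c>0$ on $\mathcal D$, so a positive zero $z$ of $\chi_\kappa$ must satisfy
$$
z>c,\qquad z^2>\xi e^{(d-h)z^2}.
$$
Hence for each $h<d$ the speeds in $\overline{\mathcal D}_{\mathfrak L}$ form a bounded set, and this set is empty if $h<d-1/(e\xi)$. On the other hand, $\chi_\kappa(-w/c)\to w-1-\xi e^{hw}$ as $c\to+\infty$. Thus $\mathcal D$ contains all large speeds whenever $\xi he^{h+1}<1$, whatever the value of $d$.
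\end{example}

One might hope that {\bf(W$_\xi$)} in Theorem \ref{T1} could be reduced to the sub-tangency (\ref{sub}). This is false. In fact, the restriction on $\xi$ in Theorem \ref{T2} is optimal for each individual triple $(K,h,c)$.

\begin{thm}\label{T3} Assume {\bf(K)} and fix $h,c$. Let $q>1$ and $\xi>0$ be such that $\chi(\cdot,q)$ has a positive zero while $\chi(\cdot,-\xi)$ has no negative zero. Then for each $\xi_0\in(0,\xi]$ there is a function $g$ which satisfies {\bf(M)} and {\bf(W$_\xi$)}, has $g'(0)=q$, $g'(\kappa)=-\xi_0$, lies below its tangents at $0$ and $\kappa$, and for which (\ref{pde}) has no monotone wavefront of speed $c$.
\end{thm}

For small $\xi_0$ these examples have $(h,c)\in\mathcal D$. We do not claim that {\bf(W$_\xi$)} is necessary for a particular $g$. Outside the class of Theorem \ref{T1}, for instance when pushed fronts occur, a gap may remain between our necessary and our sufficient conditions.

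\paragraph{Main results: non-uniqueness} For $(h,c)\in\mathcal D_{\mathfrak L}$, under {\bf(M)}, {\bf(K)}, {\bf(ST)} and some smoothness of $g$ at the equilibria, there is at most one monotone front up to translation \cite{TPT}. Monotone fronts are also unique for the non-local KPP--Fisher equation and its generalizations \cite{FZ,HKNT,FL}, although they may co-exist with oscillating ones \cite{HK}. It is therefore natural to expect uniqueness on all of $\mathcal D$. The next result disproves this.

\begin{thm}\label{T4} For every integer $m\ge2$ there exist a kernel $K$ with an even, smooth, compactly supported density, a piecewise linear $g$ satisfying {\bf(M)}, {\bf(ST)} and $g(s)\le g'(0)s$, and a point $(h,c)\in\mathcal D$ with $h,c>0$, such that (\ref{pde}) has at least $m$ monotone wavefronts of speed $c$, no two of which are translates of each other.
\end{thm}

The birth functions in Theorem \ref{T4} violate the Lipschitz bound $|g'|\le g'(0)$ of the Diekmann--Kaper uniqueness theory \cite{AGT}. We do not know whether multiplicity is possible for concave $g$.

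\paragraph{An auxiliary result} Write $z^2-cz-1=(z+\alpha)(z-\beta)$, where $\alpha,\beta>0$ and $\alpha\beta=1$. We will see that bounded solutions of (\ref{prof}) are the same as bounded solutions of
\begin{equation}\label{first}
\phi'=\mathcal F\phi:=\alpha\,(N*g(\phi)-\phi),\qquad N(s):=\beta\int_{[s,+\infty)}e^{\beta(s-r)}k(dr).
\end{equation}
We do not try to make this equation order-preserving. Instead, we use the fact that a monotone sub-solution can neither stop growing nor reach $\kappa$ in finite time.

\begin{thm}\label{key} Assume {\bf(M$_0$)}, {\bf(K)}, {\bf(W$_\xi$)}, and let $\chi(\cdot,-\xi)$ have a negative zero. Let $\phi:\R\to(0,\kappa]$ be a non-decreasing Lipschitz function with $g_1(\phi(-\infty))<\kappa$. If $\phi'\le\mathcal F\phi$ almost everywhere on $(-\infty,t_0)$, then
$$
\phi(t_0)<\kappa\qquad\mbox{and}\qquad \mathcal F\phi(t_0)>0 .
$$
\end{thm}

Although $\mathcal F\phi(t_0)$ depends on the values of $\phi$ to the right of $t_0$, no differential inequality is imposed there. This allows a `first bad moment' argument in an equation with both delayed and advanced terms.

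The function $g_1$ is taken from \cite{TPT}. Our approximation by half-line problems, with its alternative between a front and a solution vanishing on a half-line, is similar to the one used for order-preserving equations in \cite{DLZ}. The second possibility is excluded by the sliding method \cite{BN}.

Section \ref{S2} contains the proof of Theorem \ref{key} and a lemma on decay rates. Theorems \ref{T1}, \ref{T2} and Corollary \ref{C1} are proved in Section \ref{S3}, Theorem \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}.

\section{Growth and decay of monotone solutions}\label{S2}

\subsection{The first order form of the profile equation}

The function $N$ is a probability density and is positive near $-\infty$. For real $z<\beta$,
\begin{equation}\label{fac}
\hat N(z):=\int_\R e^{-zs}N(s)ds=\frac{\beta\hat k(z)}{\beta-z},\qquad \chi(z,a)=(\beta-z)\bigl(\alpha a\hat N(z)-z-\alpha\bigr).
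\end{equation}
If $\phi$ is a bounded solution of (\ref{prof}), then $\phi''-c\phi'$ is bounded, and hence so is $\phi'$. The bounded function $w=\phi'+\alpha\phi$ solves $w'-\beta w+k*g(\phi)=0$, so
$$
w(t)=\int_t^{+\infty}e^{\beta(t-r)}\,k*g(\phi)(r)\,dr=\alpha N*g(\phi)(t).
$$
This is (\ref{first}). Conversely, differentiating this formula shows that a bounded solution of (\ref{first}) on $\R$ is a $C^2$ solution of (\ref{prof}).

Two simple facts will be used repeatedly. First, solutions of (\ref{first}) with values in $[0,\kappa]$ have Lipschitz constant at most $\alpha\max g$, and the integrated equation is preserved under locally uniform limits. Second, if a bounded monotone function solves (\ref{first}) near $+\infty$ or $-\infty$, then its limit $l$ there is a fixed point of $g$, because $\phi'\to\alpha(g(l)-l)$.

\subsection{Proof of Theorem \ref{key}}

We may take $t_0=0$. Let $-\nu<0$ be a zero of $\chi(\cdot,-\xi)$. By (\ref{fac}),
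\begin{equation}\label{nu}
\nu/\alpha-1=\xi\hat N(-\nu).
\end{equation}
Consider the averaging operator
$$
Ev(t)=\nu\int_{-\infty}^te^{\nu(r-t)}v(r)dr,\qquad v\in L^\infty(\R).
$$
It preserves constants and commutes with convolution by $N$. Put $w=\phi(0)-\phi$ and $I=Ew(0)$. Then $E\phi(0)=\phi(0)-I$, and integration by parts gives $E\phi'(0)=\nu I$. Applying $E$ to the inequality $\alpha^{-1}\phi'+\phi\le N*g(\phi)$ on $\R_-$ and using (\ref{nu}), we obtain
\begin{equation}\label{k1}
\phi(0)+\xi\hat N(-\nu)I\le N*Eg(\phi)(0).
\end{equation}
Since $w\ge0$ on $\R_-$ and $w\le0$ on $\R_+$, the function $t\mapsto\int_{-\infty}^te^{\nu r}w(r)dr$ has its maximum at $t=0$. Hence $Ew(t)\le e^{-\nu t}I$ for {\it all} $t\in\R$, and therefore $N*Ew(0)\le\hat N(-\nu)I$. Now substitute
$$
g(\phi)=(1+\xi)g_1(\phi)-\xi\phi(0)+\xi w
$$
in (\ref{k1}). The terms containing $I$ cancel, and we are left with
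\begin{equation}\label{k2}
\phi(0)\le N*Eg_1(\phi)(0).
\end{equation}

By {\bf(W$_\xi$)} and the monotonicity of $\phi$,
$$
g_1(\phi(r))\le\min\{\kappa,\,g(\phi(t))\}\qquad\mbox{for all } r\le t.
$$
As $g_1(\phi(-\infty))<\kappa$, it follows that $Eg_1(\phi)(t)<\kappa$ for every $t$. We also have $Eg_1(\phi)(t)<g(\phi(t))$ for every $t$. If $\phi(t)=\kappa$, this is the previous inequality. If $0<\phi(t)<\kappa$, then $g_1(\phi(t))<g(\phi(t))$, so that $g_1(\phi(r))<g(\phi(t))$ for $r$ close to $t$. Thus (\ref{k2}) yields $\phi(0)<\kappa$ and $\phi(0)<N*g(\phi)(0)$. \hfill$\square$

\subsection{The decay rate of a monotone solution}

The proofs of necessity in \cite{FZ,FL} concern equations whose non-local term has a constant sign. In our case $g(\phi)-\kappa$ changes sign and the kernel can have unbounded support. We therefore use test functions which concentrate where the solution is close to the equilibrium.

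\begin{lemma}\label{dec} Assume {\bf(K)}. Let $y\in C^2(\R)$ be a bounded, non-increasing, non-constant solution of
$$
y''-cy'-y+k*F(y)=0,\qquad y(+\infty)=0,
$$
where $F$ is continuous on $[0,y(-\infty)]$, $F(0)=0$ and $F'(0)=a\ne0$. Then
$$
\nu:=\sup\Bigl\{\lambda\in\R:\ \int_0^{+\infty}e^{\lambda t}y(t)dt<\infty\Bigr\}\ge0
$$
is finite and $\chi(-\nu,a)=0$.
\end{lemma}

\begin{proof} Note that $|F(y)|\le Cy$. Let $\rho\in C^2(\R)$ be positive, with $|\rho'|+|\rho''|\le C\rho$ and $\int_\R\rho y<\infty$. Set $\tilde\rho(t)=\int_\R\rho(t+s)k(ds)$; by {\bf(K)}, $\tilde\rho/\rho$ is bounded. Then
\begin{equation}\label{weak}
\int_\R(\rho''+c\rho'-\rho)y+\int_\R\tilde\rho F(y)=0 .
\end{equation}
To see this, test the equation with $\rho(t)\zeta(t/n)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$, and use dominated convergence. Observe also that, along any family of such weights,
\begin{equation}\label{conc}
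\int_{\{y\ge\delta\}}\rho y=o\Bigl(\int_\R\rho y\Bigr)\ \mbox{for each }\delta>0\quad\Longrightarrow\quad\int_\R\rho\,|F(y)-ay|=o\Bigl(\int_\R\rho y\Bigr).
\end{equation}

Suppose that $\nu=+\infty$, and take $\rho=e^{\lambda t}$ with $\lambda\to+\infty$. For small $\delta$, the set $\{y\ge\delta\}$ is a left half-line, and $y>0$ on some interval to the right of it. So (\ref{conc}) applies, and (\ref{weak}) gives
$$
(\lambda^2+c\lambda-1)/\hat k(-\lambda)\to-a\ne0 .
$$
But this quotient tends to $0$ if $k((0,+\infty))>0$, and to $+\infty$ otherwise. Hence $\nu$ is finite.

Now fix $\ep\in(0,1)$ and take
\begin{equation}\label{rho}
\rho_R(t)=\frac{e^{(\nu+\ep)t}}{1+e^{2\ep(t-R)}} .
\end{equation}
Then $\int_\R\rho_Ry<\infty$, $|(\ln\rho_R)'-\nu|\le\ep$ and $|(\ln\rho_R)''|\le\ep^2$. Therefore, uniformly in $t$ and $R$,
$$
\rho_R''+c\rho_R'-\rho_R=(\nu^2+c\nu-1+O(\ep))\rho_R,\qquad\tilde\rho_R=(\hat k(-\nu)+O(\ep))\rho_R .
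$$
As $R\to+\infty$, the weights $\rho_R$ increase to $e^{(\nu+\ep)t}$. Thus $\int_\R\rho_Ry\to+\infty$, while the integral over any fixed left half-line stays bounded. So (\ref{conc}) applies again. Dividing (\ref{weak}) by $\int_\R\rho_Ry$ and letting $R\to+\infty$, we get $\chi(-\nu,a)=O(\ep)$. Since $\ep$ is arbitrary, the lemma follows. \hfill$\square$
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

We first prove Theorem \ref{T2}. Fix a level $\ell\in(0,\kappa)$.

\paragraph{Step I: a problem on the half-line} Take $\ep\in(0,\ell)$ so small that $g(\ep)<\kappa$. Let $X_\ep$ be the set of all non-decreasing $\phi:\R\to[\ep,\kappa]$ which equal $\ep$ on $\R_-$ and have Lipschitz constant at most $\alpha\max g$. This set is convex, and it is compact in the norm $\sup_te^{-|t|}|\phi(t)|$, which induces on it the locally uniform convergence. The formula
$$
\mathcal T\phi(t)=\min\Bigl\{\kappa,\ \ep+\int_0^{\max\{t,0\}}\max\{\mathcal F\phi(s),0\}\,ds\Bigr\}
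$$
defines a continuous map of $X_\ep$ into itself. By Schauder's theorem, $\mathcal T$ has a fixed point.

We claim that every fixed point $\phi$ satisfies
\begin{equation}\label{half}
\phi(t)<\kappa,\qquad\phi'(t)=\mathcal F\phi(t)>0\qquad\mbox{for all }t>0 .
\end{equation}
If $\phi<\kappa$ and $\mathcal F\phi>0$ on $[0,+\infty)$, this is immediate from $\phi=\mathcal T\phi$. Otherwise, by continuity, there is a smallest $t_0\ge0$ at which $\phi(t_0)=\kappa$ or $\mathcal F\phi(t_0)\le0$. On $(0,t_0)$ we have $\phi'=\mathcal F\phi$. On $(-\infty,0)$ we have $\phi'=0\le\mathcal F\phi$, because $g(\phi)\ge\phi\ge\ep$ everywhere. Since $g_1(\ep)\le g(\ep)<\kappa$, Theorem \ref{key} applies and contradicts the choice of $t_0$. This proves (\ref{half}).

In particular $\phi(+\infty)=\kappa$, and there is a unique $T(\phi)>0$ with $\phi(T(\phi))=\ell$.

\paragraph{Step II: the transition moves to infinity} Let $\ep_n\to0$, let $\phi_n\in X_{\ep_n}$ be fixed points, and put $T_n=T(\phi_n)$. We claim that $T_n\to+\infty$. Otherwise, a subsequence of $\phi_n$ converges locally uniformly to a non-decreasing function $\psi$ which vanishes on $\R_-$, takes the value $\ell$, and solves (\ref{first}) on $(0,+\infty)$. Then $\psi(+\infty)=\kappa$.

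In case (ii), let $\Phi$ be the given solution. Its limit $\Phi(+\infty)$ is a positive fixed point of $G$, so it exceeds $\kappa$. In case (i), we have $q>1$, and we set $G(s)=qs$ and $\Phi(t)=e^{\mu t}$, where $\mu>0$ is a zero of $\chi(\cdot,q)$. Here $\mu<\beta$, since $\mu^2-c\mu-1<0$, so (\ref{fac}) is applicable. In both cases $\Phi$ is positive and non-decreasing, and
$$
\Phi'=\alpha(N*G(\Phi)-\Phi),\qquad\Phi(-\infty)=0,\qquad\Phi(+\infty)>\kappa,\qquad G(\kappa)>\kappa .
$$
The set of all $\tau$ such that $\Phi(\cdot+\tau)\ge\psi$ is non-empty, closed and bounded below. Let $\tau$ be its minimum, and put $w=\Phi(\cdot+\tau)-\psi\ge0$. Choose $R>0$ with $\Phi(R+\tau-1)>\kappa$. If $w$ were positive on $[0,R]$, then $\tau$ could be decreased. As $w(0)>0$, there is $t_1>0$ with $w(t_1)=w'(t_1)=0$. Consequently,
$$
N*\bigl[G(\Phi(\cdot+\tau))-g(\psi)\bigr](t_1)=0 .
$$
The function in brackets is at least $G(\psi)-g(\psi)$, which is non-negative on $\R$ and positive near $+\infty$. Since $N>0$ near $-\infty$, this is a contradiction.

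\paragraph{Step III: the limit} By Step II, a subsequence of $\phi_n(\cdot+T_n)$ converges locally uniformly to a non-decreasing solution $\phi:\R\to[0,\kappa]$ of (\ref{first}) with $\phi(0)=\ell$. Its limits at $\mp\infty$ are fixed points of $g$, so they are $0$ and $\kappa$. Thus $\phi$ is a monotone front.

Finally, let $\phi$ be any monotone front of speed $c$. If $\phi(t)=0$ for some $t$, then $0=\phi'(t)=\alpha N*g(\phi)(t)>0$, which is absurd. So $\phi>0$, and Theorem \ref{key} gives $\phi'=\mathcal F\phi>0$ on $\R$. Theorem \ref{T2} is proved. \hfill$\square$

\paragraph{Proof of Theorem \ref{T1}} Sufficiency is Theorem \ref{T2}(i) with $q=g'(0)$ and $\xi=|g'(\kappa)|$.

Conversely, let $\phi$ be a monotone front. Apply Lemma \ref{dec} to $y=\kappa-\phi$ and $F(y)=\kappa-g(\kappa-y)$. This gives $\chi_\kappa(-\nu)=0$ for some $\nu\ge0$. Next, apply it to $y(t)=\phi(-t)$ and $F=g$, with $c$ replaced by $-c$ and $k$ by its reflection. This gives $\chi_0(\mu)=0$ for some $\mu\ge0$. Since $\chi_\kappa(0)<0<\chi_0(0)$, both $\nu$ and $\mu$ are positive. \hfill$\square$

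\paragraph{Proof of Corollary \ref{C1}} (a) The condition $(0,c)\in\mathcal D$ means that $c$ lies in the ranges of the two functions which define $c_0$ and $c_\kappa$. Both tend to $+\infty$ as $z\to0^+$. As $z\to+\infty$, the first tends to $+\infty$, and the second to $+\infty$ or $-\infty$. So the ranges are $\{c\in\R:c\ge c_0\}$ and $\{c\in\R:c\ge c_\kappa\}$.

(b) Necessity follows from the last assertion of Theorem \ref{T1}. Let $c\ge c_0$, so that $\chi_0(\mu)=0$ for some $\mu>0$. Since $g'\ge-pe^{-2}$, condition {\bf(W$_\xi$)} holds with $\xi=pe^{-2}$. As $\hat K(-\mu)=\hat K(\mu)\ge1$ and $p-\xi>e-e^{-1}>2$,
$$
\chi(-\mu,-\xi)=\chi(-\mu,-\xi)+\chi_0(\mu)=2\mu^2-2+(p-\xi)\hat K(\mu)>0>\chi(0,-\xi).
$$
Hence Theorem \ref{T2}(i) applies with $q=p$. \hfill$\square$

\vspace{2mm}

In Section \ref{S5} we need a version of Theorem \ref{T2} with a parameter. It rests on the continuation theorem of Leray, Schauder and Browder \cite{Br,LS}: if $J$ is a compact interval, $X$ is a non-empty compact convex subset of a Banach space and $\mathcal T:J\times X\to X$ is continuous, then $\{(\theta,x):\mathcal T(\theta,x)=x\}$ contains a compact connected set which projects onto $J$.

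\begin{lemma}\label{cont} Let $g_\theta(s)$ be continuous in $(\theta,s)\in J\times[0,\kappa]$. Suppose that all $g_\theta$ satisfy the assumptions of Theorem \ref{T2}(i) with the same $K,h,c,q,\xi$, and let $\ell\in(0,\kappa)$. Then there is a connected set of pairs $(\theta,\phi)$, projecting onto $J$, in which each $\phi$ is a monotone front for $g_\theta$ with $\phi(0)=\ell$. Here the profiles carry the topology of locally uniform convergence.
\end{lemma}

\begin{proof} Define $X_\ep$ with the Lipschitz constant $\alpha\max_{\theta,s}g_\theta(s)$, and let $\ep_n\to0$. The continuation theorem gives compact connected sets of pairs $(\theta,\phi)$, projecting onto $J$, where $\phi\in X_{\ep_n}$ is a fixed point of the map of Step I for $g_\theta$. By (\ref{half}), $T(\phi)$ is continuous on each of these sets. So their images $C_n$ under $(\theta,\phi)\mapsto(\theta,\phi(\cdot+T(\phi)))$ are compact and connected.

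All $C_n$ lie in one compact metric space. Hence a subsequence converges in the Hausdorff metric to a compact connected set $C$ which projects onto $J$. Steps II and III are unchanged if $\phi_n$ corresponds to $g_{\theta_n}$ with $\theta_n\to\theta$. Therefore every point of $C$ has the required form. \hfill$\square$
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

Take $\kappa=2$ and
$$
g^{(n)}(s)=\min\bigl\{qs,\ \max\{1+\xi(1-s),\,s+1/n\},\ 2+\xi_0(2-s)\bigr\},\qquad s\in[0,2].
$$
Each $g^{(n)}$ satisfies {\bf(M)}, has the prescribed derivatives at the equilibria, and lies below both tangents. Its slopes are at least $-\xi$, so {\bf(W$_\xi$)} holds by Example \ref{ex1}(a). We show that $g=g^{(n)}$ works for all large $n$.

Suppose that monotone fronts $\phi_n$ exist for infinitely many $n$, and normalize them by $\phi_n(0)=1/2$. A subsequence converges to a non-decreasing solution $\phi$ of (\ref{prof}) with $g=\lim g^{(n)}$. The fixed points of this $g$ form the set $\{0\}\cup[1,2]$. Thus $\phi(-\infty)=0$ and $L:=\phi(+\infty)\in[1,2]$. We apply Lemma \ref{dec} to $y=L-\phi$ and $F(y)=L-g(L-y)$.

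\paragraph{Case I: $L=1$} Here $F'(0)=-\xi$, so $\chi(-\nu,-\xi)=0$ with $\nu\ge0$. Since $\chi(0,-\xi)<0$, this contradicts the choice of $\xi$.

\paragraph{Case II: $L>1$} Here $F'(0)=1$, so $\chi(-\nu,1)=0$. The convex function $\chi(\cdot,1)$ vanishes at $0$ and is negative at a positive zero of $\chi(\cdot,q)$. Hence it is positive on $(-\infty,0)$, so that $\nu=0$. For the same reason,
$$
\gamma:=-\chi_z(0,1)=c+\int_\R s\,k(ds)>0 .
$$
The function $f=g(\phi)-\phi\ge0$ is bounded and vanishes near $+\infty$, and $y''-cy'+k*y-y=k*f$. Since $y(+\infty)=y'(+\infty)=0$, integration over $(t,+\infty)$ gives
$$
-y'(t)+cy(t)+\int_\R k(ds)\int_{t-s}^ty(r)dr=\int_t^{+\infty}k*f(r)\,dr .
$$
Multiply this by the weight (\ref{rho}) with $\nu=0$ and integrate over $\R$. The left-hand side becomes
$$
\int_\R y(t)\Bigl(\rho_R'(t)+c\rho_R(t)+\int_\R k(ds)\int_t^{t+s}\rho_R(r)dr\Bigr)dt=(\gamma+O(\ep))\int_\R\rho_Ry,
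$$
uniformly in $R$. The right-hand side is at most $\ep^{-1}\hat k(-\ep)\int_\R e^{\ep t}f(t)dt<\infty$. Fixing a small $\ep$ and letting $R\to+\infty$, we find that $\int_\R e^{\ep t}y(t)dt<\infty$. This contradicts $\nu=0$. \hfill$\square$

\section{Proof of Theorem \ref{T4}}\label{S5}

We first study a limit problem with one advanced and one delayed term. Its relevant solutions have an almost flat piece. The birth rate on this piece acts, through the delay, on a later part of the profile where the birth function decreases. That part acts back, through the advanced term, on the height of the flat piece. This feedback is positive, and it permits many different heights.

\paragraph{Step I: the limit problem} Fix $\sigma=10^{-3}$ and $x_j=16^{j-m}$, $j=0,\dots,m$. Let $H:\R\to\R_+$ be the continuous function which vanishes on $\R_-$, is linear between consecutive points of $0,x_0,\dots,x_m=1$, and satisfies
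$$
\sigma H(x_j)=\begin{cases}x_j,&j\mbox{ even},\\16x_j,&j\mbox{ odd},\end{cases}\qquad H(x)=\max\{0,H(1)-\sigma(x-1)\}\ \mbox{ for }x\ge1 .
$$
Then $H$ has compact support, $H'\ge-\sigma$, $H$ is non-decreasing on $(-\infty,1]$, and $H(x)\ge x/\sigma$ on $[0,1]$. Put $\Theta=2\max H+2$.

On the space of continuous functions on $\R_+$ with finite norm $\|v\|=\sup_{t\ge0}e^{-t}|v(t)|$, consider the operator
$$
\mathcal Av(t)=\int_1^{t+1}v(s)ds+\int_0^{\max\{t-5/2,0\}}v(s)ds .
$$
We have $\|\mathcal A\|\le e+e^{-5/2}<3$. So $\mathcal S=({\rm Id}+\sigma\mathcal A)^{-1}$ exists, $\|\mathcal S-{\rm Id}\|\le4\sigma$, and
\begin{equation}\label{S}
\Bigl|\int_0^1(\mathcal Sv-v)\Bigr|\le8\sigma\|v\| .
\end{equation}
In particular, $Y:=1+\sigma\int_0^1\mathcal S1$ belongs to $(1,2)$.

Let $\eta>0$ satisfy $\eta\max H\le\sigma$ and $\eta\Theta\le2-Y$, and let $|\theta|\le\Theta$. By a {\it limit profile} we mean a non-increasing Lipschitz function $y:\R\to[0,3]$ with $y(0)=1$ such that, almost everywhere,
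\begin{equation}\label{lim}
-y'(t)=\Gamma(t+1)+\Gamma(t-5/2),\qquad\Gamma(t)=\begin{cases}\sigma y(t),&t\ge0,\\ \eta B(t),&t<0,\end{cases}
\end{equation}
where $B=H(V)$ and $V=(Y-y)/\eta-\theta$. To any pair $(\theta,y)$ we assign the number
\begin{equation}\label{x}
x=V(-1)=(Y-y(-1))/\eta-\theta .
\end{equation}

\begin{lemma}\label{Z} If $\eta$ is sufficiently small, then for every $|\theta|\le\Theta$ and every limit profile, the point $(\theta,x)$ lies outside the closed set
$$
Z=\{\theta=\Theta,\ x\ge0\}\cup\{\theta=-\Theta,\ x\le1\}\cup\bigcup_{j=0}^m\{x=x_j,\ (-1)^j\theta\ge0\}.
$$
\end{lemma}

\begin{proof} Integrating (\ref{lim}) over $[0,t]$, we get $y=\mathcal S(1-\eta b)$ on $\R_+$, where $b(t)=\int_{-5/2}^{\min\{t-5/2,0\}}B$. Integrating over $[-1,0]$, we get
$$
y(-1)=1+\sigma\int_0^1y+\eta\int_{-7/2}^{-5/2}B .
$$
Together with (\ref{S}) and (\ref{x}), these relations give
\begin{equation}\label{id}
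x+\theta=\sigma\int_{-5/2}^{-3/2}\Bigl(-\frac32-s\Bigr)B(s)ds-\int_{-7/2}^{-5/2}B+r,\qquad|r|\le8\sigma^2\int_{-5/2}^0B .
\end{equation}
Hence $|x+\theta|\le2\max H=\Theta-2$, which excludes the first two parts of $Z$.

Now let $x=x_j$. The constants in $O(\eta)$ below depend only on $m$. Since $0\le\Gamma\le\sigma$, we have $y\ge1/2$ on $[0,1]$. So $V'\ge\sigma/(2\eta)$ on $(-1,0)$, and
\begin{equation}\label{fast}
\int_{-1}^0B\le\frac{2\eta}{\sigma}\int_\R H=O(\eta).
\end{equation}
For $t<-1$, equation (\ref{lim}) reads $V'(t)=B(t+1)+B(t-5/2)$. We claim that $V(-5/2)\le0$. If not, then $0<V(-2)\le V\le1$ on $[-2,-1]$, and we reach the contradiction
$$
V(-2)>V(-2)-V(-5/2)\ge\int_{-3/2}^{-1}B\ge\frac{V(-2)}{2\sigma}.
$$
Thus $B=0$ on $(-\infty,-5/2]$. By (\ref{fast}), it follows that $V=x+O(\eta)$ and $B=H(x)+O(\eta)$ on $[-2,-1]$. Moreover, $0\le B\le H(x)$ on $(-\infty,-1]$ by monotonicity, so $|r|\le12\sigma^2H(x)+O(\eta)$.

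The weight $-3/2-s$ in (\ref{id}) has integral $1/8$ over $[-2,-3/2]$ and $1/2$ over $[-5/2,-3/2]$. Since $12\sigma=0.012$, we conclude that
$$
0.1\,\sigma H(x)-O(\eta)\le x+\theta\le0.6\,\sigma H(x)+O(\eta).
$$
So $\theta\le-0.4x_j+O(\eta)$ for even $j$, and $\theta\ge0.6x_j-O(\eta)$ for odd $j$. For small $\eta$ this gives $(-1)^j\theta<0$. \hfill$\square$
\end{proof}

From now on, $\eta$ is fixed as in Lemma \ref{Z}.

\paragraph{Step II: the equations} For integers $n>1/\sigma$, $|\theta|\le\Theta$ and $y,s\in[0,3]$, define
$$
F_{n,\theta}(y)=\min\Bigl\{\sigma y,\ \sigma(3-y),\ \max\Bigl\{\frac1n,\ \sigma-n(y-1),\ \eta H\Bigl(\frac{Y-y}{\eta}-\theta\Bigr)\Bigr\}\Bigr\},
$$
$$
g_{n,\theta}(s)=s+2nF_{n,\theta}(3-s).
$$
The function $F_{n,\theta}$ is piecewise linear with slopes at most $\sigma$, and $0<F_{n,\theta}\le\sigma$ on $(0,3)$. It equals $\sigma y$ on $[0,1]$ and $\sigma(3-y)$ near $3$. Therefore $g_{n,\theta}$ satisfies {\bf(M)} with
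$$
\kappa=3,\qquad g_{n,\theta}'(0)=1+2n\sigma,\qquad g_{n,\theta}'(3)=1-2n\sigma,
$$
as well as {\bf(ST)} and $g_{n,\theta}(s)\le g'_{n,\theta}(0)s$.

Let $K_n$ have a smooth even probability density supported within distance $1/n$ of $\{\pm7/4\}$. Take $c=n$ and $h=3/(4n)$. The shifted kernels $k_n$ converge weakly to $(\delta_{-1}+\delta_{5/2})/2$, and
$$
\frac{\chi_0(1)}n\to-1+\sigma(e+e^{-5/2})<0,\qquad\frac{\chi_\kappa(-1)}n\to1-\sigma(e^{-1}+e^{5/2})>0 .
$$
Since $\chi_\kappa(0)<0<\chi_0(0)$, we have $(h,c)\in\mathcal D$ for all large $n$.

Let $\Sigma_n$ be the set of all points $(\theta,x)$ obtained from (\ref{x}) with $y=3-\phi$, where $|\theta|\le\Theta$ and $\phi$ is a monotone front for $g_{n,\theta}$ with $\phi(0)=2$.

\paragraph{Step III: $\Sigma_n\cap Z=\emptyset$ for large $n$} Suppose that, along a subsequence, there are pairs $(\theta_n,y_n)$ producing points of $Z$. With $\Gamma_n=F_{n,\theta_n}(y_n)$, the profile equation becomes
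$$
n^{-1}y_n''-y_n'=2k_n*\Gamma_n+n^{-1}(y_n-k_n*y_n).
$$
Since $y_n'$ is bounded and $0\le y_n\le3$, we obtain
\begin{equation}\label{yn}
\Bigl|\,y_n'(t)+2\int_0^{+\infty}ne^{-nr}\,k_n*\Gamma_n(t+r)\,dr\Bigr|\le\frac3n,\qquad t\in\R .
\end{equation}
In particular, $|y_n'|\le2\sigma+3/n$. Passing to a further subsequence, we may assume that $\theta_n\to\theta$ and $y_n\to y$ locally uniformly. Here $y$ is non-increasing, $y(0)=1$, and $|y'|\le2\sigma$.

We have $\Gamma_n\ge0$ on $\R$ and $\Gamma_n=\sigma y_n$ on $\R_+$. So the integrated form of (\ref{yn}) gives $-y'(t)\ge\sigma y(t+1)>0$ almost everywhere on $(-1,0)$. Hence $y(t)>1$ for all $t<0$, and for such $t$
$$
\Gamma_n(t)\to\min\{\sigma y(t),\ \sigma(3-y(t)),\ \eta B(t)\}=\eta B(t).
$$
The last equality holds because $\eta B\le\sigma$, and $B(t)=0$ when $y(t)\ge2$. Thus $\Gamma_n$ converges pointwise and boundedly to the function $\Gamma$ in (\ref{lim}). Passing to the limit in the integrated form of (\ref{yn}) once more, we see that $y$ is a limit profile. Its point $(\theta,x)$ belongs to the closed set $Z$, contrary to Lemma \ref{Z}.

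\paragraph{Step IV: counting the fronts} Fix a large $n$. By Lemma \ref{cont} and the continuity of (\ref{x}), $\Sigma_n$ contains a connected set $C$ which projects onto $[-\Theta,\Theta]$. Since $C\cap Z=\emptyset$, the set $C$ contains a point with $x<0$ (at $\theta=\Theta$) and a point with $x>1$ (at $\theta=-\Theta$). Therefore, for each $j=0,\dots,m-1$, it meets the boundary of the open set
$$
\Omega_j=\{x<x_j\}\cup\{x<x_{j+1},\ (-1)^j\theta<0\}\subset\R^2 .
$$
This boundary is contained in $Z\cup(\{0\}\times(x_j,x_{j+1}))$. So, for the single birth function $g=g_{n,0}$, each of the $m$ disjoint intervals $(x_j,x_{j+1})$ contains the value (\ref{x}) of some monotone front with $\phi(0)=2$. These $m$ profiles are distinct. By Theorem \ref{T2} they are strictly increasing, and they agree at $t=0$, so no two of them are translates. \hfill$\square$

\end{document}
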